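\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
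\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\ep}{\varepsilon}

\title{Sharp remainder estimates for parabolic Green's functions on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heat kernel of a finite-difference approximation of a strongly elliptic operator of even order $\ell$ in $\bbR^d$ has an asymptotic expansion in powers of $t$, found by Gurevich. We determine the size of the remainder. We prove one estimate for all orders $K$ of the expansion, all times, and all lattice points. Its growth $(K!)^{1/\ell}$ in the order is optimal for every operator. Its spatial decay exponent, given by a minimax over complex contours, is optimal in every direction and on every scale, up to an arbitrarily small relative error in the exponent and in the position. No positivity, convexity, or nondegeneracy of saddle points is assumed. The main tool is a large deviation theorem of Cram\'er type that holds, in particular, for the convolution powers of every finitely supported complex function on $\bbZ^d$.
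\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the accuracy of the large-time expansion of heat kernels on lattices. We study the solution of the problem
\begin{equation}\label{eqProblem}
\left\{
\begin{aligned}
&\dot\bu(x,t)+\bA\bu(x,t)=0,& &x\in\bbZ^d,\ t>0,\\
&\bu(0,0)=1,\quad \bu(x,0)=0,& &x\in\bbZ^d\setminus\{0\},
\end{aligned}
\right.
\end{equation}
called the (first) {\it discrete Green function}. Here $\bA$ is an elliptic difference operator with constant complex coefficients that approximates a strongly elliptic differential operator $\cA(\cD)$ of even order $\ell$. The precise conditions are given in Section~\ref{secSetting}. An arbitrary mesh size $\ep$ reduces to $\ep=1$ by scaling (Remark~\ref{remScaling}).

Gurevich~\cite[Theorem~3.1]{Gu} proved that
\begin{equation}\label{eqExpansion}
\dfrac{\partial^J\bu(x,t)}{\partial t^J}=\sum_{k=0}^K\dfrac{1}{t^{(k+d)/\ell+J}}\,H_{Jk}\left(\dfrac{x}{t^{1/\ell}}\right)+\br_{JK}(x,t),
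\end{equation}
where $H_{Jk}$ are combinations of derivatives of the continuous Green function and
\begin{equation}\label{eqOld}
|\br_{JK}(x,t)|\le \dfrac{C(J,K,t_0)}{t^{(K+d+1)/\ell+J}},\quad x\in\bbZ^d,\ t\ge t_0;
\end{equation}
see also~\cite{Gu2} for planar lattices. Pointwise estimates were later obtained in the theory of convolution powers of complex functions~\cite{RSC}. Expansions of arbitrary order with generalized Gaussian remainders are due to Coeuret~\cite{Co} and Coulombel and Faye~\cite{CF} for $d=1$, and to Alves, Randles, and Valdovinos~\cite{ARV} for all $d$. The last paper also allows anisotropic symbols and several dominant frequencies, for which we do not consider expansions. For problem~\eqref{eqProblem} and fixed $K$, estimates of this kind add to~\eqref{eqOld} the factor $\exp(-c|x/t^{1/\ell}|^{\ell/(\ell-1)})$ when $|x|/t$ is bounded, and $e^{-c|x|}$ farther out, with some unspecified $c>0$. For continuous Green functions, the best constant in the exponent was found for strongly convex symbols in~\cite{EP} (see also~\cite{BD}) and for certain other fourth-order operators in the plane in~\cite{BB,BK}.

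We find the true exponent for the remainder, together with its true growth in $K$, under the assumptions of~\cite{Gu} alone. If $A$ is the symbol of $\bA$, set
$$
\sigma(v):=\sup_\Gamma\min_{\zeta\in\Gamma}\Re\big(\cA(\zeta)-iv\zeta\big),\qquad
I(v):=\sup_\Gamma\min_{\zeta\in\Gamma}\Re\big(A(\zeta)-iv\zeta\big).
$$
In the first formula, $\Gamma$ runs over the complex contours homologous to $\bbR^d$, and in the second over those homologous to the real torus. Further, set
\begin{equation}\label{eqLambda}
\Lambda(v):=\min\big(\sigma(v),I(v)\big),\qquad \Lambda_\delta(v):=\min_{|v'-v|\le\delta|v|}\Lambda(v').
\end{equation}
In Section~\ref{secMain} (Theorem~\ref{thUpper}), we show that, for each $\delta\in(0,1)$,
\begin{equation}\label{eqUpperIntro}
|\br_{JK}(x,t)|\le\dfrac{C^{J+K+1}J!\,(K!)^{1/\ell}}{t^{(K+d+1)/\ell+J}}\,e^{-(1-\delta)t\Lambda_\delta(x/t)},
\end{equation}
where $C$ is independent of $J,K\ge0$, $x\in\bbZ^d$, and $t>0$. Conversely (Theorem~\ref{thLower}), if the first omitted term is not identically zero, then
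\begin{equation}\label{eqLowerIntro}
\max_{|x'-x|\le\delta|x|}|\br_{JK}(x',t)|\ge\dfrac{1}{t^{(K+d+1)/\ell+J}}\,e^{-(1+\delta)t\Lambda(x/t)}
\end{equation}
whenever $t\ge1$ and $|x|/t^{1/\ell}$ exceeds a constant. The factorials in~\eqref{eqUpperIntro} are also optimal for every operator. Thus the expansion always diverges, but truncating it at an order proportional to $t$ leaves an exponentially small error (Corollary~\ref{corExp}).

For $|x|\ll t$, the exponent $t\Lambda(x/t)$ is equivalent to $\sigma(x/t^{1/\ell})$, which is the exact decay exponent of the continuous Green function. For $|x|\gg t$, the decay exponent is $|x|_P\ln(|x|/t)$, where $|\cdot|_P$ is the gauge of the convex hull of the stencil of $\bA$.

The zone $|x|\asymp t$ is treated in Section~\ref{secLDP}. There we prove that $\bu$ obeys a large deviation principle with rate function $I$ (Theorem~\ref{thLDP}). For random walks, this is Cram\'er's theorem. In general, $I$ is not convex, so exponential weights cannot produce it (Section~\ref{secExamples}). Minimax contours are classical in the multidimensional saddle point method~\cite{Fe,Ph} and in analytic combinatorics~\cite{PW,BMP}, and they give upper bounds at once. The usual route to lower bounds goes through saddle points and requires hypotheses that exclude critical points at infinity; see the discussion in~\cite{BMP}. We avoid such hypotheses by combining Oka's device of passing to a graph with the Cartan--Serre theory of Stein manifolds. The same tool shows that $\sigma$ is continuous (Appendix~\ref{appSigma}), after which the classical saddle point method is needed in generic directions only. For $|x|\gg t$, we also use a theorem of Duistermaat and van der Kallen~\cite{DvK}.

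We end the introduction with notation. We write $y\zeta=\sum y_j\zeta_j$, $\cD=-i\partial/\partial y$, and
$$
q:=\dfrac{\ell}{\ell-1},\qquad R_\pi:=[-\pi,\pi]^d,\qquad Z_\delta(x):=\{x'\in\bbZ^d:|x'-x|\le\delta|x|\}.
$$
By $B_R$ we denote the ball of radius $R$ in $\bbR^d$ centered at the origin. A {\it chain} is a finite combination of smooth singular simplices with complex coefficients, and $\zeta\in\Gamma$ means that $\zeta$ lies in the support of $\Gamma$. The letters $c$ and $C$ stand for positive constants that may change from line to line. We often use the inequality
\begin{equation}\label{eqElem}
\rho^ne^{-c\rho^\ell}\le C^n(n!)^{1/\ell},\quad \rho\ge0,\ n=0,1,2,\dots,
\end{equation}
in which $C$ depends only on $c$ and $\ell$.

\section{Green's functions and their rate functions}\label{secSetting}

\subsection{Continuous Green function}

Let $\cA(\xi)$ be a homogeneous polynomial of even degree $\ell\ge2$ with complex coefficients. The three conditions of this section are assumed everywhere, except in Theorem~\ref{thLDP} and Lemma~\ref{lStein}. They are the conditions of~\cite{Gu}, written in terms of symbols (see~\cite[Lemma~2.1]{Gu}).

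\begin{condition}\label{cond1}
$\Re\cA(\xi)\ge c_0|\xi|^\ell$ for all $\xi\in\bbR^d$, with some $c_0>0$.
\end{condition}

The Green function of $\partial_t+\cA(\cD)$ equals $t^{-d/\ell}H(y/t^{1/\ell})$, where
$$
H(y):=\dfrac1{(2\pi)^d}\int_{\bbR^d}e^{-\Phi_y(\xi)}\,d\xi,\qquad \Phi_y(\zeta):=\cA(\zeta)-iy\zeta.
$$

\begin{definition}
A {\it contour} is a sum $\Gamma=\Gamma_0+(\bbR^d\setminus B_R)$, where $R>0$ and $\Gamma_0$ is a $d$-chain in $\bbC^d$ with $\partial\Gamma_0=\partial B_R$. The {\it continuous rate function} is
$$
\sigma(y):=\sup_\Gamma\min_{\zeta\in\Gamma}\Re\Phi_y(\zeta),\quad y\in\bbR^d,
$$
where the supremum is taken over all contours.
\end{definition}

By scaling and Stokes' theorem, for any contour $\Gamma$ and $\lambda>0$,
\begin{equation}\label{eqHContour}
(\cD^\alpha H)(\lambda^{\ell-1}y)=\dfrac{\lambda^d}{(2\pi)^d}\int_\Gamma(\lambda\zeta)^\alpha e^{-\lambda^\ell\Phi_y(\zeta)}\,d\zeta,\qquad d\zeta:=d\zeta_1\wedge\dots\wedge d\zeta_d.
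\end{equation}
The next lemma is proved in Appendix~\ref{appSigma}.

\begin{lemma}\label{lSigma}
The function $\sigma$ is finite, continuous, positive for $y\ne0$, and positively homogeneous of degree $q$. In particular, $t\sigma(x/t)=\sigma(x/t^{1/\ell})$.
\end{lemma}

\begin{lemma}\label{lDerivatives}
For each $\delta\in(0,1)$, there is $C>0$ such that, for all $\alpha$ and $y\in\bbR^d$,
$$
|\cD^\alpha H(y)|\le C^{|\alpha|+1}(|\alpha|!)^{1/\ell}e^{-(1-\delta)\sigma(y)}.
$$
\end{lemma}

\begin{proof}
For $|y|\le1$, integrate over $\bbR^d$ and use~\eqref{eqElem}. Now let $\omega_0$ be a unit vector, and choose a contour $\Gamma$ on which $\Re\Phi_{\omega_0}>(1-\delta)\sigma(\omega_0)$. On the real part of $\Gamma$, we have $\Re\Phi_\omega\ge c_0|\zeta|^\ell$ for all real $\omega$. Since $\sigma$ is continuous, it follows that
$$
\Re\Phi_\omega(\zeta)\ge(1-\delta)\sigma(\omega)+c(1+2|\zeta|^\ell),\quad\zeta\in\Gamma,
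$$
for all $\omega$ near $\omega_0$. For $y=\lambda^{\ell-1}\omega$ with $\lambda\ge1$, formula~\eqref{eqHContour} gives
$$
|\cD^\alpha H(y)|\le e^{-(1-\delta)\sigma(y)}\,\lambda^de^{-c\lambda^\ell}\,\sup_{\rho\ge0}\big(\rho^{|\alpha|}e^{-c\rho^\ell}\big)\int_\Gamma e^{-c|\zeta|^\ell}|d\zeta|.
$$
We conclude by~\eqref{eqElem} and the compactness of the unit sphere.
\end{proof}

\subsection{Discrete Green function}

Let finitely many of the numbers $a_\nu\in\bbC$, $\nu\in\bbZ^d$, be nonzero. The difference operator and its symbol are
$$
\bA\bu(x):=\sum_\nu a_\nu\bu(x-\nu),\qquad A(\theta):=\sum_\nu a_\nu e^{-i\nu\theta}.
$$

\begin{condition}\label{cond2}
$A(\theta)=\cA(\theta)+\sum_{k\ge M}\cA_{k+\ell}(\theta)$, where $M\ge1$ and $\cA_{k+\ell}$ are homogeneous polynomials of degree $k+\ell$.
\end{condition}

\begin{condition}\label{cond3}
$\Re A$ is positive on $R_\pi\setminus\{0\}$.
\end{condition}

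Since $A$ is periodic, $A\ne\cA$. We take $M$ to be the exact order of approximation, so that $\cA_{M+\ell}\ne0$. After decreasing $c_0$, we have
\begin{equation}\label{eqAEll}
\Re A(\theta)\ge c_0|\theta|^\ell,\qquad |A(\theta)|\le C|\theta|^\ell,\qquad\theta\in R_\pi.
\end{equation}
The discrete Green function is
\begin{equation}\label{eqFourier}
\bu(x,t)=\dfrac1{(2\pi)^d}\int_{R_\pi}e^{ix\theta-tA(\theta)}\,d\theta.
\end{equation}
It is an entire function of $t$.

Set $X:=\bbC^d/2\pi\bbZ^d$ and $\bbT:=\bbR^d/2\pi\bbZ^d$. The homology space $H_d(X;\bbC)$ is spanned by the class of $\bbT$.

\begin{definition}\label{defI}
For a holomorphic function $G$ on $X$, we put
$$
I_G(v):=\sup_\Gamma\min_{\zeta\in\Gamma}\big(v\Im\zeta-\ln|G(\zeta)|\big)\in(-\infty,+\infty],\quad v\in\bbR^d,
$$
where $\Gamma$ runs over the $d$-cycles in $X$ homologous to $\bbT$. The {\it discrete rate function} $I$ is $I_G$ with $G=e^{-A}$. The functions $\Lambda$ and $\Lambda_\delta$ are defined by~\eqref{eqLambda}.
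\end{definition}

As a supremum of continuous functions, $I_G$ is lower semicontinuous. Hence $\Lambda$ is finite and lower semicontinuous.

Let $P$ be the convex hull of $\{\nu:a_\nu\ne0\}$. The origin is an interior point of $P$. Indeed, otherwise $\nu\omega\le0$ on $P$ for some unit vector $\omega$. Then $A(z\omega)$ is bounded for $\Im z\ge0$, so its real part is nonnegative there by the maximum principle. This is impossible because $A(z\omega)\sim\cA(\omega)z^\ell$ as $z\to0$ and $\ell\ge2$. We set
$$
|v|_P:=\min\{\lambda\ge0:v\in\lambda P\},\qquad\Theta(v):=|v|_P\ln|v|,\qquad\|a\|:=\sum_\nu|a_\nu|.
$$
Note that $c|v|\le|v|_P\le C|v|$.

\begin{lemma}\label{lI}
We have $\Lambda(v)>0$ for $v\ne0$. Furthermore,
\begin{align}
I(v)&\ge\Theta(v)-\|a\|\,|v|,& &|v|\ge1,\label{eqIFar}\\
|\bu(x,\tau)|&\le\rho^{-|x|_P}e^{\|a\|\rho|\tau|},& &x\in\bbZ^d,\ \tau\in\bbC,\ \rho\ge1.\label{eqUFar}
\end{align}
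\end{lemma}

\begin{proof}
For $\theta\in R_\pi$ and real $\beta$ with $|\beta|\le1$, estimate~\eqref{eqAEll} and Young's inequality give
\begin{equation}\label{eqShift}
\Re A(\theta+i\beta)\ge c_0|\theta|^\ell-C|\beta|(|\theta|+|\beta|)^{\ell-1}\ge\dfrac{c_0}2|\theta|^\ell-C|\beta|^\ell.
\end{equation}
Taking $\Gamma=\bbT+i\kappa v$ with small $\kappa>0$, we see that $I(v)>0$, and hence $\Lambda(v)>0$. Next, choose $\beta\in\bbR^d$ such that $\nu\beta\le1$ for $\nu\in P$ and $v\beta=|v|_P$. On the torus $\bbT+i\beta\ln\rho$, we have $|A|\le\|a\|\rho$. This gives~\eqref{eqIFar} for $\rho=|v|$ and~\eqref{eqUFar} for $v=x$.
\end{proof}

\section{Large deviations of the discrete Green function}\label{secLDP}

\subsection{Formulation of the result}

Let $G$ be any holomorphic function on $X$, and let
$$
\bg_t(x):=\dfrac1{(2\pi)^d}\int_{R_\pi}G(\theta)^te^{ix\theta}\,d\theta,\quad x\in\bbZ^d.
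$$
Here $t\in\bbN$, so that $\bg_t$ are the convolution powers of $\bg_1$. If $G=e^{-A}$, we allow all real $t>0$ and put $G^t:=e^{-tA}$; then $\bg_t=\bu(\cdot,t)$.

\begin{theorem}\label{thLDP}
For any compact set $E\subset\bbR^d$ and open set $O\subset\bbR^d$,
\begin{align}
\limsup_{t\to\infty}\dfrac1t\ln\sup_{x\in\bbZ^d\cap tE}|\bg_t(x)|&\le-\inf_EI_G,\label{eqLDPUpper}\\
\liminf_{t\to\infty}\dfrac1t\ln\sup_{x\in\bbZ^d\cap tO}|\bg_t(x)|&\ge-\inf_OI_G.\label{eqLDPLower}
\end{align}
\end{theorem}

\subsection{Approximation of vector fields}

We use three standard consequences of Cartan's Theorem~B (see~\cite{GR}).
\begin{enumerate}
\item[(S1)] A closed complex submanifold of a Stein manifold is Stein, and every holomorphic function on it extends holomorphically to the ambient manifold.
\item[(S2)] If the ideal of the submanifold is generated at every point by the same global holomorphic functions $h_1,\dots,h_m$, then every global holomorphic function vanishing on the submanifold equals $\sum h_k\Psi_k$ with global holomorphic $\Psi_k$.
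\item[(S3)] The complex cohomology of a Stein manifold is that of the complex of global holomorphic forms. Thus, a closed holomorphic form of positive degree with zero periods has a holomorphic primitive, and a cycle that does not bound has a nonzero period for some closed holomorphic form.
\end{enumerate}
We identify $(d-1)$-forms with vector fields, so that the differential becomes $\dv F=\sum\partial F_j/\partial\zeta_j$.

\begin{lemma}\label{lStein}
Let $Y=\bbC^d$ or $Y=X$, let $g=(g_1,\dots,g_m):Y\to\bbC^m$ be holomorphic, and let
$$
U:=\{\zeta\in Y:|g_k(\zeta)|<e^{-b},\ k=1,\dots,m\},\quad b\in\bbR.
$$
Let $F$ be a holomorphic vector field on $U$ whose divergence is a constant $\mu$. Then there are holomorphic vector fields $F^N$ and holomorphic functions $\psi_\beta$ on all of $Y$ such that $F^N\to F$ locally uniformly in $U$,
\begin{equation}\label{eqDiv}
\dv F^N=\mu+\sum_{|\beta|=N}\psi_\beta\, g^\beta,\quad N=1,2,\dots,
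\end{equation}
and, for any compact $E\subset Y$ and $b'>b$,
\begin{equation}\label{eqPsi}
\max_E|\psi_\beta|\le C(E,b')\,e^{b'|\beta|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi:=\{w\in\bbC^m:|w_k|<e^{-b}\ \text{for all }k\}$. The graph $\{w=g(\zeta)\}$ is a closed submanifold of the Stein manifold $Y\times\Pi$ and is isomorphic to $U$. By~(S1), $U$ is Stein and $F(\zeta)=\tilde F(\zeta,g(\zeta))$ with $\tilde F$ holomorphic on $Y\times\Pi$. By the chain rule, the left-hand side of the next formula vanishes on the graph. Hence, by~(S2),
\begin{equation}\label{eqIdeal}
\dv_\zeta\tilde F+\sum_{j,k}\dfrac{\partial g_k}{\partial\zeta_j}\dfrac{\partial\tilde F_j}{\partial w_k}-\mu=\sum_k(g_k-w_k)\Psi_k,
\end{equation}
where $\Psi_k$ are holomorphic on $Y\times\Pi$. (This remains true if $U$ is empty.)

Denote by the superscript $[n]$ the homogeneous part of degree $n$ of the Taylor series in $w$. Set
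$$
F^N(\zeta):=\sum_{n\le N}\tilde F^{[n]}(\zeta,g(\zeta)).
$$
Clearly, $F^N\to F$ locally uniformly in $U$. Add the parts of degrees $0,\dots,N-1$ in~\eqref{eqIdeal} and put $w=g(\zeta)$. The left-hand side becomes $\dv F^N-\dv_\zeta\tilde F^{[N]}-\mu$, and the right-hand side telescopes to $\sum_kg_k\Psi_k^{[N-1]}$. Therefore, \eqref{eqDiv} holds with $\psi_\beta$ being the coefficient of $w^\beta$ in $\dv_\zeta\tilde F+\sum_kw_k\Psi_k$. Cauchy's inequalities give~\eqref{eqPsi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thLDP}}

{\bf Step 1.} Let $b<\inf_EI_G$. For each $v\in E$, there is a cycle homologous to $\bbT$ on which $v'\Im\zeta-\ln|G|>b$ for all $v'$ near $v$. Integrating over this cycle, we get $|\bg_t(x)|\le Ce^{-bt}$ for $x/t$ near $v$. Compactness yields~\eqref{eqLDPUpper}.

{\bf Step 2.} To prove~\eqref{eqLDPLower}, take $v\in O$ and a real number $b>I_G(v)$. Let the closed ball of radius $3\kappa>0$ about $v$ lie in $O$. Choose rational points $v_1,\dots,v_m$ within distance $\kappa$ of $v$ whose convex hull contains $v$. Let $\tau\in\bbN$ be their common denominator, and set
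$$
g_k(\zeta):=e^{i\tau v_k\zeta}G(\zeta)^\tau,\qquad U:=\{\zeta\in X:|g_k(\zeta)|<e^{-\tau b},\ k=1,\dots,m\}.
$$
By convexity, $v\Im\zeta-\ln|G|>b$ on $U$. Since $b>I_G(v)$, no cycle in $U$ is homologous in $X$ to a nonzero multiple of $\bbT$. Hence all periods of the form $d\zeta$ on $U$ vanish. As $U$ is Stein, (S3) provides a holomorphic field $F$ on $U$ with $\dv F=1$. We apply Lemma~\ref{lStein} and integrate~\eqref{eqDiv} over $\bbT$:
\begin{equation}\label{eqOne}
\sum_{|\beta|=N}\dfrac1{(2\pi)^d}\int_{R_\pi}\psi_\beta\, g^\beta\,d\theta=-1,\quad N=1,2,\dots.
\end{equation}

{\bf Step 3.} Take $N=\lceil t/\tau\rceil$ and $x_\beta:=\tau\sum_k\beta_kv_k\in\bbZ^d$. Then $|x_\beta-tv|\le2\kappa t$ for large $t$, and
$$
\psi_\beta\, g^\beta=\big(\psi_\beta G^{N\tau-t}\big)\,G^te^{ix_\beta\theta},\qquad0\le N\tau-t<\tau.
$$
Fix $b'>b$ and $\rho\ge1$. Applying~\eqref{eqPsi} on the compact set $\{|\Im\zeta|\le\rho\}\subset X$, we see that the $\nu$th Fourier coefficient of $\psi_\beta G^{N\tau-t}$ is at most $C(\rho,b')e^{b't-\rho|\nu|}$ in modulus. Also, $|\bg_t|\le e^{C_1t}$ with $C_1$ depending only on $G$. Hence~\eqref{eqOne} gives
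$$
1\le Ce^{b't}\sum_{|\beta|=N}\sum_{\nu\in\bbZ^d}e^{-\rho|\nu|}|\bg_t(x_\beta+\nu)|\le Ct^me^{b't}\Big(\sup_{\bbZ^d\cap tO}|\bg_t|+e^{C_1t-\rho\kappa t/2}\Big),
$$
where we have split the inner sum at $|\nu|=\kappa t$. If $\rho$ is large enough, the contribution of the last term tends to zero. So the left-hand side of~\eqref{eqLDPLower} is at least $-b'$. Letting $b'\to I_G(v)$ completes the proof.\qed

\subsection{The zone $|x|\gg t$}

Here we use the theorem of Duistermaat and van der Kallen~\cite{DvK}: {\it if the origin is an interior point of the Newton polytope of a complex Laurent polynomial $f$ in $d$ variables, then the constant terms of its powers satisfy $\limsup_{m\to\infty}|\operatorname{Cst}(f^m)|^{1/m}>0$.}

\begin{lemma}\label{lFar}
For each $\delta\in(0,1)$, there is $L>1$ such that
\begin{equation}\label{eqFarLower}
\max_{x'\in Z_\delta(x)}|\bu(x',t)|\ge e^{-(1+\delta)t\Theta(x/t)}
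\end{equation}
for all $t>0$ and $x\in\bbR^d$ with $|x|\ge L\max(1,t)$. Moreover,
\begin{equation}\label{eqLambdaFar}
\Lambda_\delta(v)\le(1+\delta)\Theta(v),\quad|v|\ge L.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\ba_m$ denote the functions $\bg_m$ corresponding to $G=A$. They vanish outside $mP$, and
\begin{equation}\label{eqSeries}
\bu(x,\tau)=\sum_{m\ge0}\dfrac{(-\tau)^m}{m!}\,\ba_m(x).
\end{equation}
Let $p$ be a rational interior point of $P$, and let $kp\in\bbZ^d$, $k\in\bbN$. The constant term of the $m$th power of $e^{ikp\theta}A^k$ is $\ba_{mk}(mkp)$. By the theorem just quoted and~\eqref{eqLDPUpper}, $I_A(p)<\infty$. Hence, by~\eqref{eqLDPLower}, for any open set $O$ meeting $P$ and all large $N\in\bbN$,
\begin{equation}\label{eqPowers}
\max_{\bbZ^d\cap NO}|\ba_N|\ge e^{-CN},\qquad C=C(O).
\end{equation}

{\bf Step 2.} Suppose that~\eqref{eqFarLower} fails along a sequence of pairs $(x,t)$ with $n:=|x|_P\to\infty$ and $\rho:=|x|/t\to\infty$. Thus $|\bu(\cdot,t)|\le\rho^{-(1+\delta)n}$ on $Z_\delta(x)$. Fix $\kappa\in(0,\delta)$ so small that the operators $\bA^m$, $m\le\kappa n$, involve only shifts of length at most $\delta|x|/2$. Since $\partial_t^m\bu=(-\bA)^m\bu$,
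\begin{equation}\label{eqSmallDer}
|\partial_t^m\bu(x',t)|\le\|a\|^m\rho^{-(1+\delta)n},\quad x'\in Z_{\delta/2}(x),\ m\le\kappa n.
\end{equation}
We may assume that $x/n$ converges to a point of $P$. Apply~\eqref{eqPowers} to a small ball about this point, with $N:=\lfloor n\rfloor$. We obtain $x'\in Z_{\delta/2}(x)$ such that
$$
|x'|_P\ge(1-\kappa/2)n,\qquad|\ba_N(x')|\ge e^{-Cn}.
$$

{\bf Step 3.} Let $m_0$ be the order of the zero of $\bu(x',\cdot)$ at the origin, so that $(1-\kappa/2)n\le m_0\le N$. Consider the entire function
$$
f(z):=z^{-m_0}\bu(x',tz)=\sum_{m\ge0}f_m(z-1)^m.
$$
For $m\le\kappa n$, estimate~\eqref{eqSmallDer} and Leibniz' rule give $|f_m|\le2^{m_0+m}e^{\|a\|t}\rho^{-(1+\delta)n}$. For $m>\kappa n$, we use $|\bu(x',\tau)|\le e^{\|a\||\tau|}$ and Cauchy's inequality on the circle $|z-1|=\rho/2$. This gives $|f_m|\le e^{Cn}\rho^{-m_0}(2/\rho)^m$. Therefore,
$$
\max_{|z|=1}|f|\le\sum_m2^m|f_m|\le e^{Cn}\rho^{-(1+\kappa/2)n}.
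$$
On the other hand, by~\eqref{eqSeries}, the coefficient of $z^{N-m_0}$ in $f$ has modulus $t^N|\ba_N(x')|/N!\ge e^{-Cn}\rho^{-n}$. Since $\rho\to\infty$, this contradicts Cauchy's inequality and proves~\eqref{eqFarLower}.

To obtain~\eqref{eqLambdaFar}, take $x=tv$ in~\eqref{eqFarLower}, let $t\to\infty$, and use~\eqref{eqLDPUpper}.
\end{proof}

\section{Asymptotics of the Green function $\bu(x,t)$}\label{secMain}

\subsection{Formulation of the results}

Set $A_s(\xi):=s^{-\ell}A(s\xi)=\cA(\xi)+\sum_{k\ge M}s^k\cA_{k+\ell}(\xi)$. We define polynomials $\cR_{Jk}$ and functions $H_{Jk}$ by
\begin{equation}\label{eqR}
(-A_s(\xi))^Je^{-A_s(\xi)}=e^{-\cA(\xi)}\sum_{k\ge0}s^k\cR_{Jk}(\xi),\qquad H_{Jk}:=\cR_{Jk}(\cD)H.
\end{equation}
These are the functions $H_{Jk}$ of~\cite{Gu}. The remainder $\br_{JK}$ is defined by~\eqref{eqExpansion}.

\begin{theorem}\label{thUpper}
For each $\delta\in(0,1)$, there is $C>0$ such that, for all integers $J,K\ge0$, all $x\in\bbZ^d$, and all $t>0$,
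\begin{equation}\label{eqUpper}
|\br_{JK}(x,t)|\le\dfrac{C^{J+K+1}J!\,(K!)^{1/\ell}}{t^{(K+d+1)/\ell+J}}\,e^{-(1-\delta)t\Lambda_\delta(x/t)}.
\end{equation}
Moreover, there are $\eta,L>0$, depending only on $\delta$ and $\bA$, such that $\Lambda_\delta$ may be replaced by $\sigma$ if $|x|\le\eta t$ and by $\Theta$ if $|x|\ge Lt$.
\end{theorem}

\begin{theorem}\label{thLower}
\begin{enumerate}
\item Let $J,K\ge0$, $H_{J,K+1}\not\equiv0$, and $\delta\in(0,1)$. Then there is $L>0$ such that, for all $t\ge1$ and $x\in\bbZ^d$ with $|x|\ge Lt^{1/\ell}$,
\begin{equation}\label{eqLower}
\max_{x'\in Z_\delta(x)}|\br_{JK}(x',t)|\ge\dfrac1{t^{(K+d+1)/\ell+J}}\,e^{-(1+\delta)t\Lambda(x/t)}.
\end{equation}
\item There is $c>0$ such that, for all $J,K\ge0$ with $K+1$ divisible by $M$,
$$
\lim_{t\to\infty}t^{(K+d+1)/\ell+J}\sup_{x\in\bbZ^d}|\br_{JK}(x,t)|=\sup_{\bbR^d}|H_{J,K+1}|\ge c^{J+K+1}J!\,(K!)^{1/\ell}.
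$$
\end{enumerate}
\end{theorem}

The assumption $H_{J,K+1}\not\equiv0$ is only a normalization. If it fails, then $\br_{JK}=\br_{J,K+1}$, and by part~2 it holds after $K$ is increased by less than $M$.

Taking $K=\lfloor\kappa t\rfloor$ with $C\kappa^{1/\ell}=e^{-1}$ in~\eqref{eqUpper}, we obtain the following.

\begin{corollary}\label{corExp}
For each $\delta\in(0,1)$, there are $\kappa,C>0$ such that, for $K=\lfloor\kappa t\rfloor$,
$$
|\br_{JK}(x,t)|\le\dfrac{C^{J+1}J!}{t^{(d+1)/\ell+J}}\,e^{-\kappa t}\,e^{-(1-\delta)t\Lambda_\delta(x/t)},\quad J\ge0,\ x\in\bbZ^d,\ t>0.
$$
\end{corollary}

\begin{remark}\label{remScaling}
On the lattice $\ep\bbZ^d$, the Green function is $\ep^{-d}\bu(x/\ep,t/\ep^\ell)$, and the remainder in~\cite[Theorem~3.1]{Gu} is $\ep^{-d-\ell J}\br_{JK}(x/\ep,t/\ep^\ell)$. By Theorem~\ref{thUpper}, its modulus is at most
$$
\dfrac{C^{J+K+1}J!\,(K!)^{1/\ell}\,\ep^{K+1}}{t^{(K+d+1)/\ell+J}}\exp\left(-(1-\delta)\dfrac t{\ep^\ell}\,\Lambda_\delta\left(\dfrac{\ep^{\ell-1}x}t\right)\right)
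$$
for all $\ep,t>0$. The factor $e^{-\kappa t}$ in Corollary~\ref{corExp} becomes $e^{-\kappa t/\ep^\ell}$.
\end{remark}

\begin{remark}
Estimate~\eqref{eqUpper} is false with $\delta=0$; see Example~\ref{exWalk}. We use $\Lambda_\delta$ rather than $\Lambda$ because we prove only that $I$ is lower semicontinuous. The maximum in~\eqref{eqLower} accounts for the oscillation of the remainder.
\end{remark}

\subsection{Proof of Theorem~\ref{thUpper}}

We write $s:=t^{-1/\ell}$, $y:=sx$, and $v:=x/t$. In this proof, no constant depends on $J$, $K$, $k$, $x$, or $t$.

{\bf Step 1.} We show that, for each $\delta\in(0,1)$,
\begin{equation}\label{eqHJk}
|H_{Jk}(y)|\le C^{J+k+1}J!\,(k!)^{1/\ell}e^{-(1-\delta)\sigma(y)},\quad y\in\bbR^d.
\end{equation}
If $[s^k]$ denotes the coefficient of $s^k$, then
\begin{equation}\label{eqRExplicit}
\cR_{Jk}=\sum_{0\le m\le k/M}\dfrac{(-1)^{J+m}}{m!}\,[s^k]\big(A_s^J(A_s-\cA)^m\big).
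\end{equation}
The sum of the moduli of the coefficients of $\cA_{k+\ell}$ is at most $C^{k+1}$. Hence $[s^k]\big(A_s^J(A_s-\cA)^m\big)$ is a homogeneous polynomial of degree $n=k+\ell(J+m)$ for which this sum is at most $C^{J+k+1}$. By the multinomial theorem,
$$
(n!)^{1/\ell}\le C^{J+k}(k!)^{1/\ell}J!\,m!.
$$
So~\eqref{eqHJk} follows from Lemma~\ref{lDerivatives}.

{\bf Step 2.} Next, we prove~\eqref{eqUpper} without the exponential factor:
\begin{equation}\label{eqUniform}
t^{d/\ell+J}|\br_{JK}(x,t)|\le C^{J+K+1}J!\,(K!)^{1/\ell}s^{K+1}.
\end{equation}
Denote by $E(s,\xi)=\sum_ks^kE_k(\xi)$ the function expanded in~\eqref{eqR}, and by $\chi$ the indicator function of $R_\pi$. The substitution $\theta=s\xi$ in~\eqref{eqFourier} yields
$$
t^{d/\ell+J}\br_{JK}(x,t)=\dfrac1{(2\pi)^d}\int_{\bbR^d}\Big[\chi(s\xi)E(s,\xi)-\sum_{k\le K}s^kE_k(\xi)\Big]e^{iy\xi}\,d\xi.
$$
Choose $\rho\in(0,1)$ such that $|A_z(\xi)-\cA(\xi)|\le c_0|\xi|^\ell/2$ for all complex $z$ with $|z\xi|\le2\rho$. For these $z$, and by~\eqref{eqAEll} also for $z=s$ if $s\xi\in R_\pi$, we have
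$$
|E(z,\xi)|\le B(\xi):=(C|\xi|^\ell)^Je^{-c_0|\xi|^\ell/2}.
$$
With $\mu:=s|\xi|/\rho$, Cauchy's inequality gives $s^k|E_k(\xi)|\le(\mu/2)^kB(\xi)$. If $\mu\le1$, the bracket in the integral is the tail of a convergent series and is at most $\mu^{K+1}B$ in modulus. If $\mu>1$, estimating each of its terms gives the bound $3\mu^{K+1}B$. Integrating and using~\eqref{eqElem}, we obtain~\eqref{eqUniform}.

{\bf Step 3: $|x|\le\eta t$.} To recover the exponential factor, we continue the expansion by about $\sigma(y)$ further terms. Let $C_1$ be the larger of the constants in~\eqref{eqHJk} and~\eqref{eqUniform}, and put
$$
b_k:=(C_1s)^k(k!)^{1/\ell},\qquad n:=\lfloor\sigma(y)\rfloor\le t\sigma(v).
$$
Choose $\eta>0$ such that $2C_1\sigma(v)^{1/\ell}\le e^{-1}$ for $|v|\le\eta$. Since $(K+1+j)!\le2^{K+1+j}(K+1)!\,j^j$, we have
$$
b_{K+1+j}\le2^{K+1}b_{K+1}\big(2C_1(j/t)^{1/\ell}\big)^j\le2^{K+1}b_{K+1}e^{-j},\quad0\le j\le n.
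$$
Write $\br_{JK}$ as the sum of $\br_{J,K+n}$ and the terms of the expansion with $K<k\le K+n$. By~\eqref{eqHJk} and~\eqref{eqUniform},
$$
\begin{aligned}
t^{d/\ell+J}|\br_{JK}(x,t)|&\le C_1^{J+1}J!\,\Big(e^{-(1-\delta)\sigma(y)}\sum_{j=0}^{n-1}b_{K+1+j}+b_{K+1+n}\Big)\\
&\le5\,C_1^{J+1}J!\,2^{K+1}b_{K+1}\,e^{-(1-\delta)\sigma(y)}.
\end{aligned}
$$
This is~\eqref{eqUpper} with $\sigma$ in place of $\Lambda_\delta\le\sigma$.

{\bf Step 4: $|x|\ge\eta t$.} We claim that, in this zone,
\begin{equation}\label{eqUOuter}
|\partial_t^J\bu(x,t)|\le C^{J+1}J!\,t^{-J}e^{-ct}e^{-(1-\delta)t\Lambda_\delta(v)}.
\end{equation}
First, let $|v|\ge L$ with $L$ large. Cauchy's inequality on the circle $|\tau-t|=t$ and~\eqref{eqUFar} with $\rho=|v|$ give
$$
|\partial_t^J\bu(x,t)|\le J!\,t^{-J}e^{-t(\Theta(v)-2\|a\||v|)}.
$$
By~\eqref{eqLambdaFar}, $(1-\delta)\Lambda_\delta(v)\le(1-\delta^2)\Theta(v)$, and~\eqref{eqUOuter} follows.

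On the shell $\eta\le|v|\le L$, Lemma~\ref{lI} and lower semicontinuity give $\delta\Lambda_\delta\ge2\kappa$ with some $\kappa>0$. For each $v_0$ in the shell, choose a cycle homologous to $\bbT$ on which $\Re A+v\Im\zeta>\Lambda(v_0)-\kappa$ for all $v$ near $v_0$. If $v$ is close enough to $v_0$, then $\Lambda(v_0)\ge\Lambda_\delta(v)$. Finitely many such cycles therefore give
$$
|\partial_t^J\bu(x,t)|\le C^{J+1}e^{-t(\Lambda_\delta(v)-\kappa)}\le C^{J+1}e^{-\kappa t}e^{-(1-\delta)t\Lambda_\delta(v)}
$$
on the shell. Since $e^{-\kappa t/2}\le C^JJ!\,t^{-J}$, the claim is proved.

Similarly, \eqref{eqHJk} with $\delta/2$ in place of $\delta$ gives
\begin{equation}\label{eqHOuter}
|H_{Jk}(y)|\le C^{J+k+1}J!\,(k!)^{1/\ell}e^{-ct}e^{-(1-\delta)t\Lambda_\delta(v)},\quad|v|\ge\eta.
\end{equation}
By~\eqref{eqElem}, $e^{-ct}\le C^m(m!)^{1/\ell}t^{-m/\ell}$. We use this with $m=K+d+1$ in~\eqref{eqUOuter} and with $m=K+1-k$ in~\eqref{eqHOuter}. Adding the resulting bounds, we obtain~\eqref{eqUpper}.

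Finally, for small $\delta'$ and large $|v|$, we have $\Lambda_{\delta'}(v)\ge(1-C\delta')\Theta(v)$, by~\eqref{eqIFar} and because $\sigma(v)\ge c|v|^q$. So~\eqref{eqUpper} with a sufficiently small $\delta'$ gives the assertion about $\Theta$.\qed

\medskip

Steps~1 and~3 with $J=K=0$ show that $|\bu(x,t)|\le Ce^{-(1-\delta)t\sigma(x/t)}$ for $t\ge1$ and $|x|\le\eta t$. By~\eqref{eqLDPLower} and the continuity of $\sigma$, it follows that $I(v)\ge(1-\delta)\sigma(v)$ for $|v|<\eta$. Hence
\begin{equation}\label{eqLambdaNear}
\Lambda(v)/\sigma(v)\to1\quad\text{as }v\to0.
\end{equation}

\subsection{A lower bound for Fourier integrals on the lattice}

For an entire function $W$, we set $\|W\|_\lambda:=\max\{|W(\zeta)|:\zeta\in\bbC^d,\ |\zeta|\le\lambda\}$. In this subsection and the next, we omit the index of sequences.

\begin{lemma}\label{lSaddle}
Let $V$ be a finite-dimensional space of entire functions of at most polynomial growth on $\bbR^d$, and let $O\subset\bbR^d$ be open and nonempty. Consider a sequence of triples $(W,t,\lambda)$, where $W\in V\setminus\{0\}$, $t,\lambda>0$, $\lambda$ is bounded, and $N:=t\lambda^\ell\to\infty$. Put
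$$
w(x):=\int_{\bbR^d}W(\theta)e^{ix\theta-t\cA(\theta)}\,d\theta.
$$
Then there are $\omega\in O$, constants $c,C>0$, and, along a subsequence, points $x'\in\bbZ^d$ such that
$$
|\lambda x'-N\omega|\le C,\qquad|w(x')|\ge c\,\lambda^d\|W\|_\lambda\,N^{-d/2}e^{-N\sigma(\omega)}.
$$
\end{lemma}

\begin{proof}
{\bf Step 1.} Choose $m$ such that each $W\in V$ is determined by its Taylor polynomial $T_mW$ of degree $m$ at the origin, and fix a norm $\|\cdot\|$ on $V$. By Cauchy's inequalities,
$$
|T_mW(\lambda\zeta)|\le C\|W\|_\lambda(1+|\zeta|)^m,\qquad\lambda^m\|W\|\le C\|W\|_\lambda.
$$
Also, $|(W-T_mW)(\zeta)|\le\|W\|\,|\zeta|^{m+1}\varphi(\zeta)$ with a fixed function $\varphi$ that is locally bounded on $\bbC^d$ and polynomially bounded on $\bbR^d$. Hence the functions $W(\lambda\zeta)/\|W\|_\lambda$ are uniformly bounded on compact subsets of $\bbC^d$ and are bounded by one polynomial on $\bbR^d$. Along a subsequence, they converge locally uniformly to an entire function $W_\infty$ with $\|W_\infty\|_1=1$, and $\lambda\to\lambda_0\ge0$.

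{\bf Step 2.} We choose $\omega$. Like any polynomial map $\bbC^d\to\bbC^d$, the map $\nabla\cA$ is a finite unramified covering (possibly with no sheets) over the complement of an algebraic hypersurface. This hypersurface cannot contain $iO$. After shrinking $O$, we may thus assume that, for $\omega\in O$, the function $\Phi_\omega$ has finitely many critical points $\zeta^j(\omega)$, all nondegenerate, and that $|\nabla\Phi_\omega|$ is bounded away from zero outside a compact set. Each $\zeta^j(\cdot)$ extends to a local biholomorphism. Shrinking $O$ again, we may assume that $W_\infty(\zeta^j(\omega))\ne0$ for all $j$ and $\omega\in O$.

We now fix $\omega\in O$, $\mu>0$, and a sequence of integers $h$ such that
\begin{equation}\label{eqSeparate}
h\lambda\to\mu,\qquad\mu(\zeta^j-\zeta^k)\notin2\pi\bbZ^d\quad\text{for }j\ne k.
\end{equation}
If $\lambda_0=0$, take any $\omega$, a small $\mu$, and $h=\lfloor\mu/\lambda\rfloor$. If $\lambda_0>0$, take $h=1$ and $\mu=\lambda_0$. In this case, the second condition is achieved by a small dilation of $\omega$, since the critical points are homogeneous of degree $1/(\ell-1)$ in $\omega$.

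{\bf Step 3.} Let $b:=\sigma(\omega)$ and $U_\pm:=\{\zeta\in\bbC^d:\Re\Phi_\omega\ge b\pm\kappa\}$, where $\kappa>0$ is small. Near a critical point with $\Re\Phi_\omega(\zeta^j)=b$, choose holomorphic coordinates $z$ such that $\Phi_\omega=\Phi_\omega(\zeta^j)+\sum z_k^2$. Let $\Delta_j$ be the disk $\{z\in\bbR^d:|z|^2\le\kappa\}$. By Step~2, $\Re\Phi_\omega$ is a Morse function satisfying the Palais--Smale condition. Therefore, $H_d(U_-,U_+;\bbC)$ is spanned by the disks $\Delta_j$; see~\cite{Pa}.

By the definition of $\sigma$, there is a contour $\Gamma_0+(\bbR^d\setminus B_R)$ in $U_-$. We may take $R$ so large that $\bbR^d\setminus B_R\subset U_+$. Then $\Gamma_0$ is a relative cycle, so we can replace this contour by
$$
\Gamma=\sum_jn_j\Delta_j+\Gamma_1+(\bbR^d\setminus B_R),
$$
where $\Gamma_1$ is a chain in $U_+$. Some $n_j$ is nonzero, since otherwise $\sigma(\omega)\ge b+\kappa$. Say $n_1\ne0$.

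{\bf Step 4.} By~\eqref{eqSeparate}, there is a trigonometric polynomial $Q(\zeta)=\sum_\nu Q_\nu e^{i\nu\zeta}$ with $Q(\mu\zeta^1)=1$ and $Q(\mu\zeta^j)=0$ for $j\ne1$. Let $x_*$ be a lattice point nearest to $N\omega/\lambda$. We may assume that the bounded sequence $y_*:=\lambda x_*-N\omega$ converges. We have
$$
\sum_\nu Q_\nu w(x_*+h\nu)=\lambda^d\int_\Gamma Q(h\lambda\zeta)W(\lambda\zeta)e^{iy_*\zeta}e^{-N\Phi_\omega(\zeta)}\,d\zeta.
$$
By Step~1, the part of $\Gamma$ other than the disks contributes at most $C\lambda^d\|W\|_\lambda e^{-N(b+\kappa)}$. Laplace's method on the disks now shows that the right-hand side equals
$$
\lambda^d\|W\|_\lambda N^{-d/2}e^{-N\Phi_\omega(\zeta^1)}\big(\gamma\,n_1W_\infty(\zeta^1)+o(1)\big),\quad\gamma\ne0.
$$
Hence one of the finitely many points $x'=x_*+h\nu$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thLower}}

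Steps~1--4 prove part~1. There $J$ and $K$ are fixed, $\br:=\br_{JK}$, and $\bs:=\partial_t^J\bu-\br$ is the sum in~\eqref{eqExpansion}. Suppose that~\eqref{eqLower} fails along a sequence of pairs $(x,t)$ with $t\ge1$ and $|x|/t^{1/\ell}\to\infty$. We may assume that $v:=x/t$ either tends to infinity or has a limit $v_0$. In the latter case, $t\to\infty$.

{\bf Step 1.} For a trigonometric polynomial $f$, let $\bu[f]$ denote the integral~\eqref{eqFourier} with the additional factor $f(\theta)$. Thus $\partial_t^J\bu=\bu[(-A)^J]$. Let $\bA_j$ be the difference operator with symbol $\partial_jA$, and let $\bL_j:=ix_j-t\bA_j$. Integration by parts gives
\begin{equation}\label{eqLj}
\bL_j\bu[f]=-\bu[\partial_jf].
\end{equation}
A suitable differential operator with constant coefficients maps the nonzero trigonometric polynomial $(-A)^J$ to a single exponential $e^{i\nu\theta}$. So a translate of $\bu$ is obtained from $\partial_t^J\bu$ by applying a fixed polynomial in $\bL_1,\dots,\bL_d$. Consequently,
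\begin{equation}\label{eqTransfer}
|\bu(x',t)|\le C(|x'|+t)^C\max_{|x''-x'|\le C}|\partial_t^J\bu(x'',t)|,\quad x'\in\bbZ^d,\ t\ge1.
\end{equation}

{\bf Step 2.} We first treat the two cases in which $\partial_t^J\bu$ dominates $\bs$.

Let $|v|\to\infty$. By Lemma~\ref{lFar} with $\delta/3$ and~\eqref{eqTransfer}, the maximum of $|\partial_t^J\bu|$ on $Z_\delta(x)$ is eventually at least $e^{-(1+\delta/2)t\Theta(v)}$. By~\eqref{eqHJk}, $|\bs|\le Ce^{-ct|v|^q}$ on $Z_\delta(x)$. Since $\Lambda(v)\ge(1-o(1))\Theta(v)$ by~\eqref{eqIFar}, inequality~\eqref{eqLower} eventually holds, a contradiction.

Let $v\to v_0\ne0$ and $I(v_0)<\sigma(v_0)$. Take a ball $O$ about $v_0$, of radius less than $\delta|v_0|$, on whose closure $\sigma>I(v_0)$. By~\eqref{eqLDPLower} and~\eqref{eqTransfer}, there are points $x'$ at a bounded distance from $tO$ with
$$
|\partial_t^J\bu(x',t)|\ge e^{-t(I(v_0)+o(1))}.
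$$
They eventually lie in $Z_\delta(x)$, and $\bs(x',t)$ is exponentially smaller by~\eqref{eqHJk}. Since $\liminf\Lambda(v)\ge I(v_0)>0$, we again have a contradiction.

{\bf Step 3.} In the remaining cases, $v_0=0$ or $I(v_0)\ge\sigma(v_0)$. Then $\Lambda(v)/\sigma(v)\to1$, by~\eqref{eqLambdaNear} or by lower semicontinuity. Set
$$
\lambda:=|v|^{1/(\ell-1)},\qquad N:=t\lambda^\ell=|x/t^{1/\ell}|^q\to\infty.
$$
Then $N/\lambda=|x|$ and $t^{-1/\ell}\le\lambda\le C$. We may assume that $x/|x|\to\omega_0$, so that $t\Lambda(v)=N(\sigma(\omega_0)+o(1))$. Let $O$ be a ball about $\omega_0$, of radius at most $\delta/2$, on which $\sigma\le(1+\delta/2)\sigma(\omega_0)$. For a contradiction, it suffices to find $\omega\in O$ and, along a subsequence, lattice points $x'=|x|(\omega+o(1))$ such that
\begin{equation}\label{eqGoal}
t^{(K+d+1)/\ell+J}|\br(x',t)|\ge e^{-N(\sigma(\omega)+o(1))}.
\end{equation}
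Along a subsequence, either $N\le C\ln t$ or $N/\ln t\to\infty$.

Let $N\le C\ln t$. Lemma~\ref{lSaddle} with $W(\theta)=\cR_{J,K+1}(t^{1/\ell}\theta)$ gives $\omega$ and $x'$ such that
$$
|H_{J,K+1}(x'/t^{1/\ell})|\ge cN^{-d/2}e^{-N\sigma(\omega)}.
$$
Here $x'/t\to0$ and $\sigma(x'/t^{1/\ell})=N(\sigma(\omega)+o(1))$. By Theorem~\ref{thUpper}, for any $\delta'\in(0,1)$,
$$
t^{(K+d+1)/\ell+J}|\br_{J,K+1}(x',t)|\le C(\delta')\,t^{-1/\ell}e^{-(1-\delta')N\sigma(\omega)}.
$$
Since $t^{-1/\ell}\le e^{-cN}$, this is negligible compared with the preceding bound if $\delta'$ is small. Thus~\eqref{eqGoal} holds.

{\bf Step 4.} Let $N/\ln t\to\infty$. Now the first omitted term need not dominate, and we eliminate $\bu$ instead. By~\eqref{eqLj}, the operator $\bL:=\bL_j\bA+(J+1)\bA_j$ annihilates $\partial_t^J\bu$. On the other hand,
$$
\bs(x',t)=\dfrac1{(2\pi)^d}\int_{\bbR^d}\cP(\theta,t)e^{ix'\theta-t\cA(\theta)}\,d\theta,\qquad\cP(\theta,t):=\sum_{k\le K}t^{-k/\ell-J}\cR_{Jk}(t^{1/\ell}\theta).
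$$
By~\eqref{eqRExplicit}, $\cP$ is a polynomial in $\theta$ and $t$, and its part of lowest degree in $\theta$ is $(-\cA)^J$. Integrating by parts, we find that $(2\pi)^d\bL\br$ is the function $w$ of Lemma~\ref{lSaddle} with
$$
W=A\,\partial_j\cP-J\cP\,\partial_jA+tA\cP\,\partial_j(A-\cA)=A^{J+1}e^{-t(A-\cA)}\,\partial_j\big(A^{-J}\cP e^{t(A-\cA)}\big).
$$
This is a polynomial in $t$, and its coefficients span an admissible space $V$.

If $W$ vanished identically for every $j$, then $\cP e^{-t\cA}$ would be a constant multiple of the periodic function $A^Je^{-tA}$. This is impossible, since $\cP e^{-t\cA}$ is not identically zero and decays on $\bbR^d$. Fix $j$ with $W\not\equiv0$. Some Taylor coefficient of $W$ at $\theta=0$ is then a nonzero polynomial in $t$. Hence $\|W\|_\lambda\ge c\lambda^C\ge t^{-C}$ for large $t$, and Lemma~\ref{lSaddle} gives
$$
|\bL\br(x',t)|\ge t^{-C}e^{-N\sigma(\omega)}.
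$$
The operator $\bL$ has a fixed finite stencil, and its coefficients at $x'$ are at most $Ct$. Since $\ln t=o(N)$, inequality~\eqref{eqGoal} holds at a point within a bounded distance of $x'$. Part~1 is proved.

{\bf Step 5.} The equality in part~2 follows from~\eqref{eqUniform} with $K+1$ in place of $K$. Let $k:=K+1=mM$. By~\eqref{eqRExplicit}, the polynomial $\cR_{Jk}$ has degree $n=k+\ell(J+m)$ and leading part $(-\cA)^J(-\cA_{M+\ell})^m/m!$. Restrict it to a fixed real line through the origin on which $\cA_{M+\ell}\not\equiv0$. By Chebyshev's inequality, the maximum modulus of a monic polynomial of degree $n$ on $[-\rho,\rho]$ is at least $(\rho/2)^n$. Taking $\rho=(J+k)^{1/\ell}$, we obtain
$$
\int_{\bbR^d}|H_{Jk}|\,dy\ge\sup_{\bbR^d}|\cR_{Jk}e^{-\cA}|\ge c^{J+k}\dfrac{\rho^n}{m!}\ge c^{J+k}J!\,(k!)^{1/\ell}.
$$
On the other hand, by~\eqref{eqHJk},
$$
\int_{\bbR^d}|H_{Jk}|\,dy\le\sup|H_{Jk}|^{1/2}\int_{\bbR^d}|H_{Jk}|^{1/2}dy\le\Big(C^{J+k}J!\,(k!)^{1/\ell}\sup|H_{Jk}|\Big)^{1/2}.
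$$
These two inequalities prove part~2.\qed

\section{Examples}\label{secExamples}

\begin{example}\label{exWalk}
Let $a_\nu\le0$ for $\nu\ne0$, so that $-\bA$ generates a random walk. Then
$$
I(v)=\sup_{\beta\in\bbR^d}\big(v\beta+A(i\beta)\big),
$$
which is Cram\'er's rate function. The inequality $\ge$ comes from the tori $\bbT+i\beta$, since $\Re A(\theta+i\beta)\ge A(i\beta)$. The inequality $\le$ holds because every cycle homologous to $\bbT$ meets $i\bbR^d$. For the standard discrete Laplacian, $\sigma(v)=|v|^2/4$ and
$$
\Lambda(v)=I(v)=\sum_{j=1}^d\Big(v_j\operatorname{arsinh}\dfrac{v_j}2+2-\sqrt{4+v_j^2}\Big).
$$
Here $H_{02}$ is the product of $e^{-|y|^2/4}$ and a polynomial of degree four. Letting $t\to\infty$ with $x/\sqrt t\to y$, we see that~\eqref{eqUpper} fails for $\delta=0$, $J=0$, and $K=1$.
\end{example}

\begin{example}\label{exNonconvex}
The function $I$ need not be convex, even for a real symmetric operator with $d=1$ and $\ell=2$. For small $\kappa>0$, the symbol
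$$
A(\theta)=2-\cos2\theta-\cos4\theta+\kappa(1-2\cos\theta+\cos3\theta)
$$
satisfies our conditions. For $\phi\in\{0,\pi\}$, let $I_\phi(v)$ be the maximum of the strictly concave function $\beta\mapsto v\beta+A(\phi+i\beta)$, attained at $\beta_\phi$. Every cycle homologous to $\bbT$ meets both lines $\Re\zeta=\phi$, so $I\le\min(I_0,I_\pi)$.

Let $v$ range over a fixed bounded interval, and consider the cycle
$$
\zeta=\theta+i\big(\beta_0\cos^2(\theta/2)+\beta_\pi\sin^2(\theta/2)\big).
$$
On it, $\Re A+v\Im\zeta$ is an even periodic function of $\theta$. For $\kappa=0$, its only global minima are $0$ and $\pi$, and they are nondegenerate. For small $\kappa$, the minimum is therefore still attained at $0$ or $\pi$. Thus $I=\min(I_0,I_\pi)$ on the interval.

As $\kappa\to0$, the quotient $(I_0-I_\pi)/(2\kappa)$ converges in $C^1$ to $\cosh3\beta-2\cosh\beta$, where $\beta=\beta(v)$ is the maximizer for $\kappa=0$. The limit has a simple zero where $\cosh^2\beta=5/4$. So the graphs of $I_0$ and $I_\pi$ cross transversally, and $I$ has a concave corner. Optimizing over the shifted tori $\bbT+i\beta$ alone always gives a convex function of $v$, and hence cannot give $I$.
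\end{example}

\begin{example}\label{exDiscrete}
Estimate~\eqref{eqUpper} also applies to schemes that are discrete in time. Let $G$ be a trigonometric polynomial with $|G|<1$ on $R_\pi\setminus\{0\}$. Suppose that $G(\theta)=e^{-i\alpha\theta-A(\theta)}$ near the origin, where $\alpha\in\bbR^d$ and the germ $A$ satisfies Conditions~\ref{cond1} and~\ref{cond2}. Then~\eqref{eqExpansion} and~\eqref{eqUpper} hold for $\bg_t(x)$, with $J=0$, $t\in\bbN$, $x-\alpha t$ in place of $x$ on the right-hand sides, and $I(v):=I_G(\alpha+v)$.

Indeed, Steps~1--3 of the proof of Theorem~\ref{thUpper} use only the analyticity of $A$ at the origin and the bound $|G(\theta)|\le e^{-c|\theta|^\ell}$ on $R_\pi$. The positivity of $I$ follows as in Lemma~\ref{lI}. In Step~4, the argument on the shell is unchanged, and $\bg_t$ vanishes beyond the shell if $L$ is large.
\end{example}

\appendix

\section{Proof of Lemma~\ref{lSigma} (Continuity of $\sigma$)}\label{appSigma}

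We use the two-constants theorem (see~\cite{Ra}) in the following form. If $f$ is holomorphic near the closed unit disk and $\kappa\in(0,1)$, then
\begin{equation}\label{eqTwo}
|f(0)|\le\Big(\max_{[\kappa,1]}|f|\Big)^{\vartheta}\Big(\max_{|z|\le1}|f|\Big)^{1-\vartheta}.
\end{equation}
Here $\vartheta=\vartheta(\kappa)\in(0,1)$ is the harmonic measure at the origin of the slit $[\kappa,1]$ in the slit disk, and $\vartheta(\kappa)\to1$ as $\kappa\to0$. Of the lemmas above, we use only Lemma~\ref{lStein}.

{\bf Step 1.} Homogeneity follows from $\Phi_{\lambda^{\ell-1}y}(\lambda\zeta)=\lambda^\ell\Phi_y(\zeta)$. As in~\eqref{eqShift}, we have $\Re\cA(\xi+i\beta)\ge c_0|\xi|^\ell/2-C|\beta|^\ell$. Let $\chi\ge0$ be a smooth compactly supported function with $\chi(0)=1$. If $y\ne0$ and $\kappa>0$ is small, then $\Re\Phi_y>0$ on the contour $\xi+i\kappa\chi(\xi)y$, $\xi\in\bbR^d$. Hence $\sigma(y)>0$.

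{\bf Step 2.} We show that $\sigma(y)<\infty$. The function $H$ is entire and not identically zero, so $\cD^\alpha H(0)\ne0$ for some $\alpha$. By Young's inequality, $|\cD^\alpha H(\zeta)|\le Ce^{C|\zeta|^q}$ on $\bbC^d$. If $\sigma(y)>b>0$, then~\eqref{eqHContour} gives $|\cD^\alpha H(ry)|\le e^{-br^q}$ for large $r$. We apply~\eqref{eqTwo} with $\kappa=1/2$ to $f(z)=\cD^\alpha H(rzy)$:
$$
|\cD^\alpha H(0)|\le\exp\big(-\vartheta b(r/2)^q+Cr^q\big),
$$
where $C$ does not depend on $b$. Letting $r\to\infty$, we see that $b\le2^qC/\vartheta$.

{\bf Step 3.} As a supremum of continuous functions, $\sigma$ is lower semicontinuous. Suppose it is not upper semicontinuous at $y_0$. Then there are numbers $b>b_0>\sigma(y_0)$ such that $y_0$ lies in the closure of $\Omega:=\{y:\sigma(y)>b\}$.

Set $U(y,b):=\{\zeta\in\bbC^d:\Re\Phi_y(\zeta)>b\}$ and fix $R$ with $c_0R^\ell>b$. For every real $y$, the set $U(y,b)$ contains all real $\xi$ with $|\xi|\ge R$. Hence $y\in\Omega$ if and only if the cycle $\partial B_R$ bounds in $U(y,b)$. This is a topological property of the pair $(U(y,b),\partial B_R)$. By Hardt's triviality theorem~\cite[Theorem~9.3.2]{BCR}, the homeomorphism type of this pair is constant on each piece of a finite semialgebraic partition of $\bbR^d$. So $\Omega$ is semialgebraic.

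The curve selection lemma~\cite[Proposition~8.1.13]{BCR} now provides a real analytic curve $\gamma$ with $\gamma(0)=y_0$ and $\gamma((0,1])\subset\Omega$. After rescaling the parameter, we may assume that $\gamma$ is holomorphic near the closed unit disk.

{\bf Step 4.} Since $\sigma(y_0)<b_0$, the cycle $\partial B_R$ does not bound in the Stein manifold
$$
U(y_0,b_0)=\{|g|<e^{-b_0}\},\qquad g:=e^{-\Phi_{y_0}}.
$$
By~(S3), this manifold carries a holomorphic vector field with zero divergence and unit flux through $\partial B_R$. Lemma~\ref{lStein} with $m=1$ and Stokes' theorem give entire functions $\psi_N$, satisfying~\eqref{eqPsi} for all $b'>b_0$, such that $\int_{B_R}\psi_Ng^N\,d\xi\to1$. Consider
$$
f_N(z):=\int_{B_R}\psi_N(\xi)e^{-N\Phi_{\gamma(z)}(\xi)}\,d\xi.
$$
We have $f_N(0)\to1$ and $|f_N(z)|\le e^{C_2N}$ for $|z|\le1$, with some $C_2>0$.

Fix $\kappa\in(0,1)$. For $z\in[\kappa,1]$, we have $\gamma(z)\in\Omega$. So $B_R$ can be replaced in the integral by a chain in $U(\gamma(z),b)$. The same chain serves for nearby real $z$, and hence finitely many chains suffice. By~\eqref{eqPsi} with $b'=(b+b_0)/2$,
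$$
\max_{[\kappa,1]}|f_N|\le C(\kappa)e^{-(b-b_0)N/2}.
$$
Choose $\kappa$ so small that $\vartheta(b-b_0)/2>(1-\vartheta)C_2$. Then~\eqref{eqTwo} gives $f_N(0)\to0$, a contradiction.\qed

\end{document}
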